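# Disclosure in Data Integration under Source Constraints of Bounded Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A data integration system can leak a confidential query to an attacker who knows its mappings and the constraints on its sources. Benedikt, Bourhis, Jachiet and Thomazo determined the complexity of detecting such leaks for the standard classes of constraints and mappings, and left open the case of frontier-one constraints. We settle this case. More generally, we determine the complexity for every fixed bound on the *width* of the constraints, that is, on their number of frontier variables. The upper bounds known for bounded arity need only bounded width, and the matching lower bounds already hold at width one (two for inclusion dependencies). Unary inclusion dependencies are easier: disclosure is NP-complete for guarded mappings and ExpTime-complete for arbitrary conjunctive mappings. The best previous upper bound in both cases was 2ExpTime.

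## 1 Introduction

The users of a data integration system query a global schema, whose relations are defined from the sources by mappings. It is tempting to regard whatever is not exported as private. But the mappings are usually public, and so are the integrity constraints of the sources. An attacker can combine them with the published data to deduce hidden facts.

**Example 1.** An institute records that patient $p$ takes medicine $m$, that $m$ is tested in trial $t$, and that $t$ has sponsor $s$. It publishes two relations:

$$\mathsf{Takes}(p,m)\wedge \mathsf{Trial}(m,t)\to \mathsf{Participant}(p),\qquad \mathsf{Trial}(m,t)\wedge \mathsf{Sponsor}(t,s)\to \mathsf{Funded}(m).$$

These mappings alone reveal no tuple of $\mathsf{Takes}$, since a participant could be in an unsponsored trial. Now suppose that $\mathsf{Trial}(m,t)\to\exists s\,\mathsf{Sponsor}(t,s)$ is known to hold. Whenever $\mathsf{Funded}$ lists a single medicine, the attacker learns that every participant takes it.

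The problem of deciding whether such a disclosure can occur was classified in [Benedikt et al., 2019] for four classes of constraints and four classes of mappings, in bounded and in unbounded arity. That paper also gives a polynomial algorithm for unary inclusion dependencies (UIDs) with projection mappings. It leaves open the complexity for frontier-one constraints with more general mappings. Example 1 lies in this gap, where the known bounds are NP and 2ExpTime.

We close the gap and treat every fixed width. For the constraints considered here, bounded arity implies bounded width. The converse fails: relations are often wide, while references between them involve few attributes. Our results are as follows.

- Every upper bound in the bounded-arity classification of [Benedikt et al., 2019] holds in unbounded arity when the width is bounded (Section 3.1).
- Under UIDs, disclosure is NP-complete for atomic and guarded mappings, and ExpTime-complete for arbitrary mappings (Sections 3.2 and 3.3).
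- The ExpTime bound extends to all frontier-one rules whose head is one atom without repeated variables, whatever their bodies (Section 3.3).
- These restrictions cannot be relaxed (Section 4). With arbitrary mappings, a second frontier variable or a repeated head variable makes disclosure 2ExpTime-hard.

Table 1 in Section 6 gives the full classification.

The main difficulty is the case of UIDs with arbitrary mappings. A match of a mapping body can split into pieces in exponentially many ways, so the usual algorithms need doubly exponentially many types. We show that only linearly many inferences ever enter a subtree of the chase from outside, and that this suffices to save an exponential.

## 2 Preliminaries

An *instance* is a set of facts. Source and global instances are finite, but the models in our proofs may be infinite. A *conjunctive query* (CQ) is an existentially quantified conjunction of atoms, and a *match* is a homomorphism from its atoms into an instance. Input queries and constraints contain no constants.

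**Data integration.** A *mapping* is a rule $\varphi(\vec x,\vec y)\to V(\vec x)$, where $\varphi$ is a conjunction of source atoms and $\vec x$ lists distinct variables of $\varphi$. Each global relation $V$ has one mapping. The *image* $\mathcal M(\mathcal D)$ of a source instance interprets $V$ by the answers to $\exists\vec y\,\varphi$.

The class $\mathsf{CQMap}$ allows any body. In $\mathsf{GuardedMap}$ some body atom, the *guard*, contains all the variables. In $\mathsf{AtomMap}$ the body is one atom, and in $\mathsf{ProjMap}$ it is one atom without repeated variables.

**Source constraints.** A *tuple-generating dependency* (TGD) is a rule $\varphi(\vec x,\vec z)\to\exists\vec y\,\psi(\vec x,\vec y)$ between conjunctions of atoms. Its *frontier* is the set $\vec x$ of shared variables, and its *width* is $|\vec x|$. We use the following classes.

- $\mathsf{FGTGD}$: some body atom contains the frontier.
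- $\mathsf{GTGD}$: some body atom contains all body variables.
- $\mathsf{LTGD}$: the body is one atom.
- $\mathsf{IncDep}$: body and head are single atoms without repeated variables.

A subscript $w$ restricts a class to width at most $w$, and $\mathsf{UID}=\mathsf{IncDep}_1$. We write $\mathsf{Simple}$ for the TGDs of width at most one whose head is a single atom without repeated variables. Thus $\mathsf{UID}\subseteq\mathsf{Simple}\subseteq\mathsf{FGTGD}_1$.

**Queries and disclosure.** A *policy* is a CQ $p$ over the sources. As in [Benedikt et al., 2019], whose appendix explains how to handle free variables, we take $p$ to be Boolean. The policy *admits a disclosure* for constraints $\Sigma$ and mappings $\mathcal M$ if there is $\mathcal D\models\Sigma$ such that $p$ holds in every $\mathcal D'\models\Sigma$ with $\mathcal M(\mathcal D')=\mathcal M(\mathcal D)$.

We write $\mathsf{Disclose}(\mathcal C,\mathsf{Map})$ for the decision problem with constraints in $\mathcal C$ and mappings in $\mathsf{Map}$. We use two upper bounds from [Benedikt et al., 2019]: $\mathsf{Disclose}(\mathsf{FGTGD},\mathsf{CQMap})$ is in 2ExpTime, and $\mathsf{Disclose}(\mathsf{UID},\mathsf{ProjMap})$ is in PTime.

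## 3 Reducing Disclosure to Horn Reasoning over Trees

Fix an element $c$. An *equality rule* has the form $\varphi\to x=c$, where $x$ is a variable of the conjunction $\varphi$. Let $I$ be a finite instance, $\Sigma$ a set of TGDs and $\mathcal E$ a set of equality rules. A *model* of $(I,\Sigma,\mathcal E)$ is an instance that satisfies $\Sigma$ and $\mathcal E$ and admits a homomorphism from $I$. A CQ is *entailed* if it holds in all models. A model is *universal* if it maps into every model by a homomorphism fixing $c$. A universal model satisfies exactly the entailed CQs.

Given $\mathcal M$, let $I_{\mathcal M}$ be the disjoint union of the mapping bodies. Let $\mathcal E_{\mathcal M}$ contain $\varphi\to x=c$ for each mapping with body $\varphi$ and each of its head variables $x$.

**Proposition 1** ([Benedikt et al., 2016; 2019]). *For $\Sigma\subseteq\mathsf{FGTGD}$, the policy $p$ admits a disclosure if and only if $(I_{\mathcal M},\Sigma,\mathcal E_{\mathcal M})$ entails $p$.*

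*Proof.* The models are the instances satisfying $\Sigma$ whose image consists of one fact $V(c,\dots,c)$ for each $V$. The instance of all facts over $\{c\}$ is one of them, so entailment implies disclosure.

Conversely, let $\mathcal D$ witness a disclosure and let $W$ be a finite model. The product $\mathcal D\times W$ satisfies $\Sigma$, and its image is isomorphic to $\mathcal M(\mathcal D)$. So $p$ holds in the product, and hence in $W$. Finite models suffice because the existence of a model of $\neg p$ is expressible in the guarded negation fragment, which has the finite model property [Bárány et al., 2015]. ∎

We prove our upper bounds for this entailment problem, with arbitrary $I$, and write $n$ for its size. They all use the following two notions.

**Trees of bags.** A *tree of bags* is specified by finitely many *kinds*, one of them the root kind. A kind has a finite set of names, some of which are *imported*, a set of atoms over its names, and a list of children. For each child, the list gives a kind and an injection from that kind's imported names into the parent's names.

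Unfolding from the root, which imports nothing, gives a possibly infinite tree. Each node has a *bag* with one element per name and *owns* the corresponding facts. Imported elements are shared with the parent and the others are fresh. Hence the nodes whose bags contain a given element form a connected set. The *width* is the largest number of imported names of a kind. We write $C$ for the set of all facts, counted separately for each owner. The element $c$ does not occur in $C$.

A *state* $(A,K)$ consists of a set $A$ of *active* facts and a set $K$ of *marked* elements. To *collapse* a fact is to replace its marked elements by $c$. The instance $C[A,K]$ consists of the collapsed active facts, and a fact *holds* in the state if its collapse is in $C[A,K]$.

We write $B\approx B'$ if $B$ and $B'$ have the same collapse. For facts with the same relation, this says that their entries other than $c$ are marked at all positions where they differ. We denote this conjunction of marks by $[B\approx B']$.

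**Tree programs.** A *tree program* of reach $d\ge1$ gives each kind a finite set of propositional *flags*, and each node has its own copy of them. The *window* of a node consists of the flags at that node and at its descendants within distance $d$. We identify the windows of nodes of the same kind. Each kind also has a set of definite Horn clauses over its window, and each node *carries* a copy of them. The *size* of the program is the total size of the windows and clauses of all kinds.

A *derivation* is a finite sequence of clause copies in which every body flag is the head of an earlier clause. A flag is *true* if some derivation derives it. In a derivation, a node $v$ *receives* a flag if the flag lies at or below $v$ and is the head of a clause of the derivation carried by a proper ancestor of $v$.

**Lemma 1.** *Given a tree program of size $m$ and $k\ge1$, one can compute in time $m^{O(k)}$ a relation $X\vdash_\kappa f$, where $f$ is a flag in the window of kind $\kappa$ and $X$ is a set of at most $k$ such flags. At every node $v$ of kind $\kappa$ it has the following properties.*

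*(a) If $X\vdash_\kappa f$ and all flags in $X$ are true, then $f$ is true.*

*(b) If a derivation derives $f$ and no node receives more than $k$ flags in it, then $X\vdash_\kappa f$ for the set $X$ of flags that $v$ receives.*

A program *has $k$ inputs* if each kind designates at most $k$ of its own flags as inputs, and the head of every clause is a flag of the carrying node or an input of one of its children. Nodes can then receive only their inputs.

The *type* of a node is its kind together with its set of true inputs. By Lemma 1, a flag $f$ in the window of a node of type $(\kappa,X)$ is true exactly when $X\vdash_\kappa f$. So in time $m^{O(k)}$ we can tabulate, for every type, the true flags of its window and the types of its children.

**Lemma 2.** *Fix $w$. Let a tree of bags of width at most $w$ and a state be given by a table of size $M$, in which the type of a node determines its kind, active facts, marked elements and the types of its children. If $p$ has $q$ atoms, then $C[A,K]\models p$ can be decided by guessing $O(q\log(qM))$ bits and checking them in time polynomial in $M$ and $|p|$.*

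Both lemmas are proved in Appendix A. Suppose that a program of polynomial size with $k$ inputs computes a state giving a universal model. The lemmas then put entailment in ExpTime. They put it in NP if $k$ is constant, and in PTime if $q$ is constant too.

### 3.1 Replacing the Arity Bound by a Width Bound

**Theorem 1.** *For every fixed $w$, $\mathsf{Disclose}(\mathsf{LTGD}_w,\mathsf{AtomMap})$ is in NP and $\mathsf{Disclose}(\mathsf{GTGD}_w,\mathsf{GuardedMap})$ is in ExpTime.*

*Proof.* Choose a guard in every constraint and equality rule. For a guard $\gamma$ and a fact $F$ with the same relation, let $h=h_{\gamma,F}$ send each variable to the entry of $F$ at the first position where that variable occurs in $\gamma$.

*The tree.* The root owns $I$. A node has a child $(\tau,F)$ for each of its facts $F$ and each constraint $\tau$ whose guard has the relation of $F$. This child owns a copy of the head of $\tau$, with $h(x)$ for each frontier variable $x$ and fresh elements for the other variables. Its kind consists of $\tau$ and the equalities that $h$ induces on the frontier. The tree has width at most $w$ and a description of polynomial size.

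*The state.* We activate all facts of a node together, and then call the node active. A constraint or equality rule *fires* on an active fact $F$ if $h(\gamma)\approx F$ and $h(\beta)$ holds for every other body atom $\beta$. Let $(A,K)$ be the least state in which:

- the root is active;
- the child $(\tau,F)$ is active whenever $\tau$ fires on $F$;
- $h(x)$ is marked whenever $\varphi\to x=c$ fires on $F$.

A match of a body in $C[A,K]$ sends the guard to the collapse of an active fact $F$, so it is the collapse of $h_{\gamma,F}$. Thus $C[A,K]$ is a model.

To see that it is universal, take any model $W$ and follow the steps that generate $(A,K)$. Maintain a homomorphism from the active facts to $W$ that sends marked elements to $c$. A firing gives a match of its body in $W$. For an equality rule, this match sends $x$ to $c$. For a constraint, it extends to the head, which provides images for the fresh elements of the new node.

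*The linear case.* Each node has a flag $\mathsf{act}$ and a flag $\mathsf{mark}(a)$ for each $a$ in its bag. One clause activates the root. Others copy the marks of imported elements between parent and child, in both directions. Each possible firing is a clause with body $\mathsf{act}\wedge[h(\gamma)\approx F]$, whose head is a mark or the $\mathsf{act}$ flag of a child. This program computes $(A,K)$ and has $w+1$ inputs, which gives NP.

*The guarded case.* A *small fact* of $v$ is obtained from an atom of any kind by replacing at most $w$ of its names by elements of the bag of $v$, and all other names by $c$. There are $n^{O(w)}$ of them. The *candidates* of $v$ are its own facts, its small facts, and the facts $h_{\gamma,F}(\beta)$ for its facts $F$ and the body atoms $\beta$.

Give $v$ a flag $\mathsf{has}(B)$ for each candidate $B$, meaning that $B$ holds. Add the flags $\mathsf{has}(h(\beta))$ to the bodies of the firing clauses, and add the following clauses.

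1. $\mathsf{act}\Rightarrow\mathsf{has}(F)$, for each fact $F$ of $v$.
2. $\mathsf{has}(B)\wedge[B\approx B']\Rightarrow\mathsf{has}(B')$, for candidates with the same relation.
3. Clauses copying $\mathsf{has}(B)$ between $v$ and a child, in both directions, for each small fact $B$ over $c$ and the child's imported elements.

All clauses are sound for $(A,K)$. For completeness, it suffices to show that $\mathsf{has}(B)$ is true whenever a candidate $B$ of $v$ holds in the state given by the true flags.

Let $B\approx F'$, where $F'$ is owned by an active node $v'$. If $v'=v$, use clauses 1 and 2. Otherwise let $B'$ be the collapse of $F'$. Its elements other than $c$ lie in the bags of both $v$ and $v'$. So they lie in every bag between the two, and there are at most $w$ of them. Hence $B'$ is a small fact of every node on this path. Clauses 1 and 2 derive $\mathsf{has}(B')$ at $v'$, clause 3 carries it to $v$, and clause 2 gives $\mathsf{has}(B)$.

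The program has polynomial size, which gives ExpTime. ∎

### 3.2 Unary Inclusion Dependencies and Guarded Mappings

For UIDs we use a more economical tree. A position is *reachable* from another if a chain of UIDs exports the latter to the former. To *complete* an element $e$, consider each position that is reachable from a position of $e$ and at which $e$ does not yet occur. Add one fact with $e$ at that position and distinct fresh elements elsewhere.

Extend $I$ by one fact on distinct fresh elements for each relation that the UIDs force to be nonempty. This takes care of the UIDs of width zero. Call the elements obtained so far *initial*. The root owns these facts and those that complete the initial elements.

Every other element $e$ is created in a single fact $F_e$. It gets a node $v_e$, a child of the owner of $F_e$, which imports $e$ and owns the facts that complete $e$. The kind of $v_e$ is the position of $e$ in $F_e$. This tree has width one and satisfies:

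> **(D)** A non-initial element $e$ occurs only in $F_e$ and in the facts of $v_e$. At each position, it occurs in at most one fact.

All facts are active, and we write $C/K$ for the collapsed instance. The instance $C$ satisfies $\Sigma$. So does every $C/K$, since UID bodies have no repeated variables.

Start from $K_0=\emptyset$ and repair violations of $\mathcal E$ in a fair order. At step $t$, choose a rule $\varphi_t\to x_t=c$ and a match $h_t$ in $C/K_{t-1}$ with $e_t:=h_t(x_t)\ne c$, and put $K_t=K_{t-1}\cup\{e_t\}$. The limit $K^*$ is the least $K$ such that $C/K\models\mathcal E$.

The model $C/K^*$ is universal. Indeed, $C$ maps into any model from the root downwards, and by induction this map sends each $e_t$ to $c$.

In the programs below there is one flag $\mathsf{mark}(e)$ per element. It lies at $v_e$, or at the root if $e$ is initial.

**Theorem 2.** *$\mathsf{Disclose}(\mathsf{UID},\mathsf{GuardedMap})$ is in NP.*

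*Proof.* We define a program of reach two that depends on a set $\mathcal G$ of relations. Besides the marks, it has these flags:

- $\mathsf{pend}(e)$ at $v_e$, meaning that all elements of $F_e$ other than $e$ are marked;
- $\mathsf{found}(R)$ at every node, meaning that $R(c,\dots,c)$ holds;
- $\mathsf{has}(B)$ at $v$, for each $B=h_{\gamma,F}(\beta)$ with $F$ a fact of $v$, meaning that $B$ holds.

A node $v$ carries the following clauses.

1. $[F\approx R(c,\dots,c)]\Rightarrow\mathsf{found}(R)$ for its facts $F$, and clauses copying $\mathsf{found}(R)$ from its children.
2. If $v$ owns $F_e$, the marks of the other elements of $F_e$ imply $\mathsf{pend}(e)$.
3. $[B\approx F']\Rightarrow\mathsf{has}(B)$, for $F'$ owned by $v$ or by a child of $v$.
4. If $v=v_e$ and $B$ has $e$ at the same position of the same relation as $F_e$, then $\mathsf{pend}(e)$ and the marks of the entries of $B$ at all other positions imply $\mathsf{has}(B)$.
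5. $[B\approx R(c,\dots,c)]\Rightarrow\mathsf{has}(B)$, for $R\in\mathcal G$.
6. $[h(\gamma)\approx F]\wedge\bigwedge_{\beta\neq\gamma}\mathsf{has}(h(\beta))\Rightarrow\mathsf{mark}(h(x))$, for each rule $\varphi\to x=c$ with guard $\gamma$ and each fact $F$ of $v$ with the relation of $\gamma$.

The program has polynomial size, and $v_e$ has just two inputs, $\mathsf{mark}(e)$ and $\mathsf{pend}(e)$. Start with $\mathcal G=\emptyset$. Add every $R$ for which $\mathsf{found}(R)$ is true at the root, and repeat until $\mathcal G$ is stable. This takes polynomial time. By induction, all true flags are correct in $C/K^*$. So the final set $K$ of marked elements is contained in $K^*$.

For the reverse inclusion we show $C/K\models\mathcal E$. By clause 6, it suffices that $\mathsf{has}(B)$ be true at $v$ whenever $B\approx F'$ for some $F'\in C$.

If all elements of $B$ are marked, its relation is in $\mathcal G$ and clause 5 applies. Otherwise $F'$ contains an unmarked element of the bag of $v$. Then either $F'$ is owned by $v$ or a child of $v$, and clause 3 applies, or that element is $e$, where $v=v_e$ and $F'=F_e$. In the last case the other elements of $F_e$ are outside the bag of $v$. So $B$ and $F_e$ differ at all other positions, the entries there are marked, and clauses 2 and 4 apply.

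Thus $K=K^*$, and Lemma 2 gives the bound. ∎

A variation, proved in Appendix A, covers one more case.

**Proposition 2.** *In bounded arity and with single-atom heads, $\mathsf{Disclose}(\mathsf{LTGD}_1,\mathsf{GuardedMap})$ is in NP.*

### 3.3 Saving an Exponential for Arbitrary Mappings

**Theorem 3.** *Entailment with UIDs and arbitrary equality rules is in ExpTime. In particular, so is $\mathsf{Disclose}(\mathsf{UID},\mathsf{CQMap})$.*

*Proof.* We use the tree of Section 3.2, and assume that different rules have disjoint variables.

*Pieces.* Let $\psi$ be $p$ or the body of an equality rule, and let $Z$ be a set of its variables. Join two atoms of $\psi$ if they share a variable outside $Z$. The *$Z$-pieces* of $\psi$ are the connected components, read as Boolean CQs after replacing the variables in $Z$ by $c$. There are $2^{O(n)}$ pieces in all. If all $Z$-pieces of $\psi$ hold in an instance, so does $\psi$.

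A *placement* of a piece assigns to each of its atoms a fact of $C$ with the same relation, so that all occurrences of a variable get the same element. Its *boundary* is the set of elements assigned to occurrences of $c$. If the boundary lies in $K$, the piece holds in $C/K$. Conversely, let $h$ be a match of $\psi$ in $C/K$ and let $Z=h^{-1}(c)$. Then each $Z$-piece has a placement that agrees with $h$ on its variables and has its boundary in $K$.

Facts sharing an element have equal or adjacent owners. So the owners of the facts in a placement form a connected set of at most $n$ nodes. Call the highest one its *top*. The marks of all elements of the placement lie at most $n$ levels below the top.

*The program.* For a set $\mathcal G$ of pieces, define a program of reach $n$. Its flags are the marks and, at every node, a flag $\mathsf{found}(P)$ for each piece $P$. It has three sorts of clauses.

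1. For each placement of $P$, the marks of the boundary imply $\mathsf{found}(P)$ at the top.
2. Each flag $\mathsf{found}(P)$ is copied from child to parent.
3. Let $\varphi\to x=c$ be a rule, and let $Z\not\ni x$ be such that all $Z$-pieces of $\varphi$ are in $\mathcal G$. For each placement of the $Z$-piece containing $x$, the marks of the boundary imply the mark of the element assigned to $x$.

Clauses 1 and 3 are carried by the top of the placement. The program has size $2^{n^{O(1)}}$.

*The algorithm.* Start with $\mathcal G=\emptyset$. Apply Lemma 1 with $k=n$, add every $P$ such that $\emptyset\vdash\mathsf{found}(P)$ at the root, and repeat until $\mathcal G$ is stable. Accept if, for some $Z$, all $Z$-pieces of $p$ are in $\mathcal G$. There are exponentially many rounds, each taking exponential time.

*Soundness.* Suppose all pieces in $\mathcal G$ hold in $C/K^*$. If the boundary in a clause of sort 3 lies in $K^*$, its placement combines with matches of the other pieces into a match of $\varphi$. So the element it marks is in $K^*$. By induction and Lemma 1(a), every piece ever added to $\mathcal G$ holds in $C/K^*$. Thus the algorithm accepts only if $p$ is entailed.

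*Few flags are received.* Consider the repair sequence $h_1,h_2,\dots$ that defines $K^*$, and put $Z_t=h_t^{-1}(c)$. The match $h_t$ gives a placement of the $Z_t$-piece containing $x_t$. Let $\Gamma_t$ be the clause stating that the marks of its boundary, which lies in $K_{t-1}$, imply $\mathsf{mark}(e_t)$. We claim that each node receives at most $n$ flags from the clauses $\Gamma_t$.

The root receives none. Suppose that $v_e$ receives $\mathsf{mark}(e_t)$ from $\Gamma_t$. Then there are variables $y_0,\dots,y_r=x_t$ outside $Z_t$ such that consecutive ones share an atom, $h_t(y_0)=e$, and all $h_t(y_i)$ are non-initial.

Indeed, if $e_t=e$, take $r=0$. Otherwise all facts containing $e_t$ lie in the subtree of $v_e$, while the placement also uses a fact outside it. Follow the piece from $x_t$ until it first leaves the subtree. The shared variable at that point is mapped to $e$, the only element that occurs both inside and outside. The earlier ones are mapped to elements of the subtree, which are non-initial.

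Label step $t$ with the variable $y_0$. Suppose that steps $s<t$ have the same label. They use the same rule, and $h_s(y_0)=h_t(y_0)=e$. We show $h_s(y_i)=h_t(y_i)$ along the path chosen for $t$.

Assume this for $i$. The common value is unmarked at both steps and is non-initial. By (D), both matches send an atom containing $y_i$ and $y_{i+1}$ to the collapse of the same fact of $C$. The entry of that fact at the position of $y_{i+1}$ is $h_t(y_{i+1})$. This element is outside $K_{t-1}\supseteq K_{s-1}$, so it also equals $h_s(y_{i+1})$.

At $i=r$ we obtain $e_s=e_t$, which is impossible. So the labels are distinct, and the claim follows.

*Completeness.* Let $\mathcal G$ be the final set. We prove by induction on $t\ge0$ that:

- $\Gamma_1,\dots,\Gamma_t$ is a derivation of the final program;
- $\mathcal G$ contains every piece that has a placement with boundary in $K_t$.

The second statement for $t-1$ puts all $Z_t$-pieces of $\varphi_t$ in $\mathcal G$. So $\Gamma_t$ is a clause of sort 3, which gives the first statement for $t$.

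Now let $P$ have a placement with boundary in $K_t$. Extend $\Gamma_1,\dots,\Gamma_t$ by clauses of sorts 1 and 2 to derive $\mathsf{found}(P)$ at the root. No node receives anything from these additional clauses. The claim and Lemma 1(b) give $\emptyset\vdash\mathsf{found}(P)$ at the root, so $P\in\mathcal G$.

If $p$ is entailed, it has a match $h$ in some $C/K_t$. All its $h^{-1}(c)$-pieces are then in $\mathcal G$, and the algorithm accepts. ∎

The bound depends only on the heads of the constraints, because equality rules can test their bodies. Appendix A turns this observation into a reduction, which gives:

**Theorem 4.** *$\mathsf{Disclose}(\mathsf{Simple},\mathsf{CQMap})$ is in ExpTime.*

## 4 Lower Bounds

All our exponential lower bounds come from one problem. Let $\mathbb T$ be the infinite binary tree $\{0,1\}^*$ with the relations

$$E_d=\{(z,zd)\}\ \ (d=0,1),\qquad \mathsf{Bit}=\{(z,z0,z)\}\cup\{(z,z1,z1)\},$$

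where $z$ ranges over all nodes. The third entry of a $\mathsf{Bit}$ fact is the upper end of a 0-edge or the lower end of a 1-edge.

A *labelling program* is a finite set of rules. Each body is a connected conjunction of atoms over these relations and unary *labels*, and each head puts a label on one body variable. We start with the label $\mathsf{Root}$ at the root and take the least fixpoint. The program *accepts* if the root gets the label $\mathsf{Goal}$.

A *$\mathsf{Bit}$-program* uses only $\mathsf{Bit}$ and labels. A program is *local* if every rule has the form

$$\rho:\quad E_d(x,y)\wedge A_1(s)\wedge\dots\wedge A_r(s)\to B(t),\qquad s,t\in\{x,y\}.$$

**Lemma 3.** *Acceptance is ExpTime-hard for local programs and 2ExpTime-hard for $\mathsf{Bit}$-programs.*

The proof is in Appendix B. We generate $\mathbb T$ by one of three sets of constraints, in which $d$ ranges over $\{0,1\}$.

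- **(G1)** The UIDs $N(x)\to\exists y\,E_d(x,y)$ and $E_d(x,y)\to N(y)$.
- **(G2)** The $\mathsf{LTGD}_1$ rules $N(z)\to\exists x\,\mathsf{Bit}(z,x,z)$, $\ N(z)\to\exists x\,\mathsf{Bit}(z,x,x)$ and $\mathsf{Bit}(z,x,u)\to N(x)$.
- **(G3)** The binary inclusion dependencies
$$N(z)\to\exists e\,P_d(e,z),\qquad P_d(e,z)\to\exists x\,Q_d(e,x),\qquad Q_d(e,x)\to N(x),$$
$$P_d(e,z)\to P(e,z),\quad Q_d(e,x)\to Q(e,x),\quad P_0(e,z)\to U(e,z),\quad Q_1(e,x)\to U(e,x).$$
Here $\mathsf{Bit}(z,x,u)$ abbreviates $\exists e\,P(e,z)\wedge Q(e,x)\wedge U(e,u)$.

We use (G1) for local programs, and (G2) or (G3) for $\mathsf{Bit}$-programs. Any instance satisfying the generator and $N(a)$ contains a homomorphic image of $\mathbb T$ rooted at $a$, with $N$ on all nodes. Conversely, $\mathbb T$ satisfies the generator once we add the $N$-facts and, for (G3), one element $e$ per edge with its facts.

Each reduction uses Proposition 1. If the program accepts, induction along the labelling shows that the policy holds in every model. If it does not, we give a countermodel. It consists of an encoding of the fully labelled tree and the set $J$ of all facts $R(c,\dots,c)$ with $R\neq\mathsf{Start}$.

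The set $J$ provides a match for each mapping that does not mention $\mathsf{Start}$, and it causes no violation. Indeed, $c$ is not an element of the tree and bodies are connected through their tree variables. So a match sending one tree variable to $c$ sends all variables to $c$. Such a match is harmless because $\mathsf{Start}$ occurs in no head.

**Theorem 5.** *$\mathsf{Disclose}(\mathsf{GTGD}_1\cap\mathsf{Simple},\mathsf{ProjMap})$ is ExpTime-hard, and $\mathsf{Disclose}(\mathsf{FGTGD}_1,\mathsf{ProjMap})$ is 2ExpTime-hard.*

*Proof.* The constraints are (G1) or (G2), the rules of the program, $\mathsf{Start}(x)\to N(x)$ and $\mathsf{Start}(x)\to\mathsf{Root}(x)$. The only mapping is $\mathsf{Start}(x)\to V()$, and the policy is $\exists x\,\mathsf{Start}(x)\wedge\mathsf{Goal}(x)$. The countermodel is the labelled tree with $\mathsf{Start}$ at its root. ∎

In the next reductions the mappings run the program, and a fact $L_A(x,c)$ says that $x$ has label $A$. We include the constraint $\mathsf{Start}(x,z)\to N(x)$ and the guarded mapping

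$$\mathsf{Start}(x,z)\wedge L_{\mathsf{Root}}(x,z)\to V(z).$$

The policy is $\exists xz\,\mathsf{Start}(x,z)\wedge L_{\mathsf{Goal}}(x,z)$. The countermodels contain $\mathsf{Start}(\varepsilon,c)$ and $L_{\mathsf{Root}}(\varepsilon,c)$, where $\varepsilon$ is the root.

**Theorem 6.** *$\mathsf{Disclose}(\mathsf{UID},\mathsf{CQMap})$ is ExpTime-hard and $\mathsf{Disclose}(\mathsf{IncDep}_2,\mathsf{CQMap})$ is 2ExpTime-hard, both for source relations of arity at most two. Also, $\mathsf{Disclose}(\mathsf{LTGD}_1,\mathsf{CQMap})$ is 2ExpTime-hard.*

*Proof.* Use (G1), (G3) and (G2) respectively. Add the UID $N(x)\to\exists l\,L_A(x,l)$ for each label $A$, and the mapping $\mathsf{Crit}(z)\to V'(z)$. For each rule $\rho$ with head $B(y)$, add the mapping

$$\psi_\rho\wedge\mathsf{Crit}(z)\wedge L_B(y,l)\to V_\rho(l).$$

Here $z$ and $l$ are new variables, and $\psi_\rho$ is the body of $\rho$ with each label atom $A(x)$ replaced by $L_A(x,z)$.

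In every model $\mathsf{Crit}$ holds of $c$ alone, and each node $y$ has a fact $L_B(y,l)$. When $\rho$ applies, its mapping forces $l=c$, so $y$ gets the label $B$.

The countermodel contains $L_A(x,c)$ if $x$ has label $A$, and $L_A(x,l)$ with $l$ fresh otherwise. It satisfies the equality rules because the labelling is closed under the program. ∎

**Theorem 7.** *$\mathsf{Disclose}(\mathsf{IncDep}_2,\mathsf{GuardedMap})$ and $\mathsf{Disclose}(\mathsf{LTGD}_1,\mathsf{GuardedMap})$ are ExpTime-hard in arity three. In unbounded arity, the second problem is ExpTime-hard even with single-atom heads.*

*Proof.* Take a local program and (G1). For each rule $\rho$, written as above, add the constraints

$$E_d(x,y)\to\exists l\,G_\rho(x,y,l),\qquad G_\rho(x,y,l)\to L_B(t,l),\qquad G_\rho(x,y,l)\to\exists z\,H_\rho(s,l,z),$$

and the mappings

$$H_\rho(s,l,z)\to V'_\rho(z),\qquad H_\rho(s,l,z)\wedge\textstyle\bigwedge_i L_{A_i}(s,z)\to V_\rho(l).$$

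In any model, the first mapping forces $z=c$. If $s$ has all the labels $A_i$, the second forces $l=c$, and so $t$ gets $B$. In the countermodel, each $d$-edge has the facts $G_\rho(x,y,l)$, $L_B(t,l)$ and $H_\rho(s,l,c)$. We take $l=c$ if the body of $\rho$ holds on that edge, and $l$ fresh otherwise.

For $\mathsf{LTGD}_1$, replace (G1) and the three displayed constraints by one rule for each $d$:

$$N(x)\to\exists y\,\vec l\,\vec z\ \ N(y)\wedge\textstyle\bigwedge_\rho\big(L_B(t,l_\rho)\wedge H_\rho(s,l_\rho,z_\rho)\big).$$

Here $\rho$ ranges over the rules that use $E_d$, and $B,s,t$ are those of $\rho$. The argument and the countermodel are unchanged.

For single-atom heads, keep the labels as unary relations and treat $\mathsf{Start}$ and the policy as in Theorem 5. Let $T_d$ denote an atom $T_d(x,y,z,\vec l)$ with one variable $l_\rho$ for each rule using $E_d$. The constraints and mappings are:

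- constraints $N(x)\to\exists y\,z\,\vec l\ T_d$, $\ T_d\to N(y)$, and $T_d[l_\rho:=z]\to B(t)$;
- mappings $T_d\to V_d(z)$ and $T_d\wedge\bigwedge_iA_i(s)\to V_\rho(l_\rho)$.

When $\rho$ applies, the mappings force $l_\rho=c=z$, and the last constraint gives $B(t)$. The countermodel has $z=c$ on each edge, with the $l_\rho$ chosen as before. ∎

The remaining lower bounds are proved in Appendix B.

**Proposition 3.** *$\mathsf{Disclose}(\emptyset,\mathsf{AtomMap})$, $\mathsf{Disclose}(\mathsf{LTGD}_1,\mathsf{ProjMap})$ and $\mathsf{Disclose}(\mathsf{IncDep}_2,\mathsf{ProjMap})$ are NP-hard, with single-atom heads and arity at most nine.*

## 5 Related Work

The reduction to a critical instance and the chase that merges elements with $c$ come from [Benedikt et al., 2016]. Disclosure with an ontology on the global schema, rather than constraints on the sources, is studied in [Benedikt et al., 2018].

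Our starting point is [Benedikt et al., 2019]. We take from it the use of equality rules and the idea of storing a bit by merging an element with $c$. Property (D) is a form of its unique adjoining label property, used there for projection mappings. The first two claims of Proposition 3 also appear in its appendix. We reprove them because the construction given there for atomic mappings needs a repair: its fourth mapping also matches its first tuple.

For entailment without equality rules, Johnson and Klug [1984] proved an NP bound for inclusion dependencies of bounded width, and Lemma 2 follows their method. Amarilli and Benedikt [2026], building on the linearization of [Gottlob et al., 2014], give an ExpTime bound for guarded TGDs whose side atoms have bounded arity. They also give an NP bound for a fixed side signature, bounded width and single-atom heads. Theorem 1 is in the same spirit, but allows equality rules, arbitrary heads and, in the guarded case, side atoms of any arity.

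Entailment is 2ExpTime-complete for frontier-one rules and ExpTime-complete for guarded frontier-one rules [Baget et al., 2011; Rudolph et al., 2014]. Theorem 5 is the expected counterpart of these lower bounds. We are not aware of an earlier version of Theorem 3 or Theorem 4.

Lemma 1 adapts the summaries used in interprocedural analysis [Reps et al., 1995]. Comparing addresses with a query that meets at a common ancestor, as in Lemma 3, is an idea familiar from [Lutz, 2008].

## 6 Summary and Conclusion

| Constraints | $\mathsf{ProjMap}$ | $\mathsf{AtomMap}$ | $\mathsf{GuardedMap}$ | $\mathsf{CQMap}$ |
|---|---|---|---|---|
| $\mathsf{UID}$ | in PTime† | NP (L: P3) | NP (U: T2) | ExpTime (U: T3, L: T6) |
| $\mathsf{Simple}$ | ExpTime (L: T5) | ExpTime | ExpTime | ExpTime (U: T4) |
| $\mathsf{IncDep}_w$, $w\ge2$ | NP (L: P3) | NP | ExpTime (L: T7) | 2ExpTime (L: T6) |
| $\mathsf{LTGD}_w$, $w\ge1$ | NP (L: P3) | NP (U: T1) | ExpTime (L: T7) | 2ExpTime (L: T6) |
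| $\mathsf{GTGD}_w$, $w\ge1$ | ExpTime (L: T5) | ExpTime | ExpTime (U: T1) | 2ExpTime |
| $\mathsf{FGTGD}_w$, $w\ge1$ | 2ExpTime (L: T5) | 2ExpTime | 2ExpTime | 2ExpTime† |

*Table 1: Disclosure for fixed width and unbounded arity. All entries except the first are completeness results. U and L point to the theorem (T) or proposition (P) giving the upper or lower bound. A dagger marks an upper bound from [Benedikt et al., 2019]. The other bounds follow by inclusion.*

Collecting the results of Sections 3 and 4 gives the classification.

**Theorem 8.** *For every fixed $w$, disclosure has the complexity shown in Table 1. Moreover:*

1. *The table is unchanged if the arity is bounded by a constant that is at least nine, or if heads must be single atoms. Under both restrictions, the only change is that $\mathsf{LTGD}_1$ with $\mathsf{GuardedMap}$ becomes NP-complete.*
2. *For policies with at most $q$ atoms, where $q\ge2$ is fixed, the NP entries of Table 1 drop to PTime and the others are unchanged.*

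This answers the question on frontier-one constraints from [Benedikt et al., 2019]. It also shows that the lower complexity observed there in bounded arity is due to bounded width. The exponential lower bounds hold in arity three, but we have not determined the least arity needed for each entry.

## A Detailed Proofs of the Upper Bounds

### A.1 Proof of Lemma 1

For a flag $g$ in the window of the $j$-th child of a node, write $j\cdot g$ for the same flag seen from that node. Let $\vdash$ be the least relation closed under the following rules, where all sets have size at most $k$.

- **(R1)** $X\vdash_\kappa f$ for $f\in X$.
- **(R2)** If $X\vdash_\kappa f$ and $X\subseteq X'$, then $X'\vdash_\kappa f$.
- **(R3)** If a clause of $\kappa$ has head $f$, and $X\vdash_\kappa g$ for all its body flags $g$, then $X\vdash_\kappa f$.
- **(R4)** Let the $j$-th child of $\kappa$ have kind $\kappa'$. If $X'\vdash_{\kappa'}f$, and $X\vdash_\kappa j\cdot g$ for all $g\in X'$, then $X\vdash_\kappa j\cdot f$. All flags mentioned must lie in the respective windows.

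There are $m^{O(k)}$ rule instances, which gives the time bound. Property (a) follows by induction on the rules.

For (b), let $X_v^t$ be the set of flags that $v$ receives in the first $t$ steps. We show by induction on $t$ that $X^t_v\vdash f$ whenever $f$ is derived in the first $t$ steps and lies in the window of $v$. Flags derived before step $t$ are covered by (R2).

Let step $t$ derive $f$ by a clause carried by $u$. Every node with $f$ in its window is $u$, a descendant of $u$, or an ancestor of $u$. A proper descendant receives $f$, so (R1) applies. At $u$, use (R3).

For the proper ancestors $v$, proceed upwards. Let $v'$ be the child of $v$ towards $u$, so that $X^t_{v'}\vdash f$ is known. Step $t$ adds nothing to $X^t_{v'}$, so its members were derived earlier. Each lies in the window of a proper ancestor of $v'$, and therefore in the window of $v$. The induction hypothesis and (R4) give $X_v^t\vdash f$. ∎

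### A.2 Proof of Lemma 2

The policy holds exactly when its atoms can be assigned active facts so that, for each variable, the entries at its occurrences are all equal or all marked.

Given such an assignment, take the owners of these facts, their lowest common ancestors and the root. These form a rooted tree with at most $2q$ vertices. The certificate records:

- this tree and the type of each vertex;
- the vertex and fact assigned to each atom;
- for each edge, the partial injection telling which imported elements of the lower vertex are which elements of the upper vertex.

This takes $O(q\log(qM))$ bits.

The verifier checks that the root has the root type, and that the assigned facts are active and have the right relations. It checks that each edge is realized by a downward path. This is reachability in a graph whose vertices are pairs of a type and a partial injection with at most $w$ entries, so it takes polynomial time. Finally, it checks that the entries for each variable are all marked, or all identified by the injections.

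A genuine assignment passes these checks, because the nodes containing an element form a connected set. Conversely, given an accepted certificate, choose nodes for its vertices from the root downwards. This is possible because a type determines its whole subtree. All recorded identifications then hold, so we obtain a match. ∎

### A.3 Proof of Proposition 2

We modify the tree of Section 3.2 so that it contains every head that might be needed. The initial facts are $I$ and one copy, on fresh elements, of the head of each constraint of width zero. Completing $e$ now adds, for each constraint $\tau$ of width one, a copy $F_{\tau,e}$ of its head. This copy has $e$ for the frontier variable and fresh elements for the other variables. The kind of $v_e$ consists of the constraint and the variable that created $e$.

At first only the facts of $I$ are active. When a constraint $\tau$ with frontier variable $x$ fires, in the sense of Theorem 1, it activates $F_{\tau,h(x)}$. A constraint of width zero activates its initial copy. The argument of Theorem 1 shows that the least state closed under these steps and the equality rules gives a universal model.

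We change the program of Theorem 2 as follows.

- Each fact gets an activity flag, which is added to the body of every clause that uses the fact.
- In place of $\mathsf{pend}(e)$, the node $v_e$ has copies of the activity flag of $F_e$ and of the marks of its other elements. Clause 4 becomes: if $F_e$ is active and $B\approx F_e$, then $\mathsf{has}(B)$.
- A firing that activates $F_{\tau,e}$ happens on a fact containing $e$. So its clause can be carried by $v_e$, or by the root if $e$ is initial.
- A firing of a constraint of width zero is passed up to the root by a flag.

The correctness argument is the same. In arity $r$, a node has at most $r+1$ inputs, so Lemmas 1 and 2 give NP. ∎

### A.4 Proof of Theorem 4

We reduce entailment for $(I,\Sigma,\mathcal E)$ with $\Sigma\subseteq\mathsf{Simple}$ to Theorem 3. Replace each relation $R$ by a relation $R^+$ with one extra position, its *switch*. For a conjunction $\psi$, obtain $\psi^+$ by putting one new variable $z$ in all switches and adding the atom $\mathsf{On}(z)$.

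The new policy is $p^+$. The new instance is $I^+$, together with facts $R^+(\vec y,l)$ and $S_\sigma(l)$ on fresh elements for each constraint $\sigma$ of width zero with head relation $R$. The new constraints are all UIDs between non-switch positions of the relations $R^+$. The new equality rules are:

- $\mathsf{On}(z)\to z=c$;
- $\varphi^+\to x=c$, for each rule $\varphi\to x=c$ in $\mathcal E$;
- $\varphi^+\wedge R^+(\vec u,l)\to l=c$, for each constraint of width one with body $\varphi$ and head atom $R(\vec u)$;
- $\varphi^+\wedge S_\sigma(l)\to l=c$, for each constraint $\sigma$ of width zero with body $\varphi$.

Let $W'$ be a model of the new problem, and put $W=\{R(\vec a):R^+(\vec a,c)\in W'\}$. The matches of $\psi$ in $W$ correspond to those of $\psi^+$ in $W'$. So $I$ maps to $W$, and $W\models\mathcal E$. If the body of a constraint holds in $W$, the UIDs or the initial facts supply an $R^+$-fact for its head, and an equality rule sets its switch to $c$. Thus $W$ is a model of the original problem, and it satisfies $p$ exactly when $W'$ satisfies $p^+$.

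Conversely, let $W$ be a model of the original problem. Start with $\mathsf{On}(c)$ and the facts $R^+(\vec a,c)$ for $R(\vec a)\in W$. For each $\sigma$ of width zero, add $S_\sigma(c)$ if its body holds in $W$. Otherwise add $R^+(\vec y,l)$ and $S_\sigma(l)$ on fresh elements. Then complete all elements, including the new ones, as in Section 3.2. Call the result $W'$.

The facts with switch $c$ are exactly those coming from $W$. Suppose that the body of a constraint of width one holds in $W$ with frontier value $a$. Then $W$ already has $a$ at the required position of the head relation, so completion adds no fact with $a$ at that position. All such facts therefore have switch $c$. The other equality rules hold by construction, and the new instance maps into $W'$. Hence $W'$ is a model of the new problem, and it satisfies $p^+$ exactly when $W$ satisfies $p$. ∎

## B Detailed Proofs of the Lower Bounds

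### B.1 Proof of Lemma 3

We use alternating machines in which every configuration has a 0-successor and a 1-successor. States are existential, universal, accepting or rejecting. A configuration is a word of fixed length, one letter of which also carries the state. Letter $i$ of the $d$-successor is a function $f_d(a,b,a')$ of letters $i-1$, $i$ and $i+1$, with $\#$ beyond the ends.

Let $n$ be a suitable polynomial in the input length, at least that length. Such machines accept an ExpTime-hard language using $n$ cells, and a 2ExpTime-hard language using $2^n$ cells [Chandra et al., 1981].

**Local programs.** Each node represents a configuration, and the label $[i,a]$ says that its $i$-th letter is $a$. A rule on one variable is made local by adding an atom $E_0(x,y)$. Rules $\mathsf{Root}(x)\to[i,a](x)$ write the initial configuration. The transition rules are

$$E_d(x,y)\wedge[i-1,a](x)\wedge[i,b](x)\wedge[i+1,a'](x)\to[i,f_d(a,b,a')](y),$$

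where the missing neighbour is omitted at the ends.

Add the rules $E_d(x,y)\wedge\mathsf{Goal}(y)\to\mathsf{Goal}_d(x)$. Finally, derive $\mathsf{Goal}(x)$ from $[i,a](x)$ if $a$ carries an accepting state. For an existential state, require in addition one of $\mathsf{Goal}_0(x)$ and $\mathsf{Goal}_1(x)$. For a universal state, require both. A node gets $\mathsf{Goal}$ exactly when its configuration is accepting.

**$\mathsf{Bit}$-programs.** The atoms $\mathsf{Bit}(z,x,z)$, $\mathsf{Bit}(z,x,x)$ and $\exists u\,\mathsf{Bit}(z,x,u)$ define 0-edges, 1-edges and arbitrary edges. So for a word $\alpha$ over $\{0,1,*\}$, a connected CQ $\langle\alpha\rangle(x,y)$ expresses that $y$ is reached from $x$ along $\alpha$, where $*$ allows either direction.

*Layout.* The rules

$$\mathsf{Root}(z)\wedge\langle0\rangle(z,r)\to\mathsf{Conf}(r),\qquad \mathsf{Conf}(r)\wedge\langle1d\rangle(r,r')\to\mathsf{Conf}(r')$$

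label the configuration nodes. The $d$-successor of $r$ is $r1d$. The cells of $r$ are the nodes $r0\alpha$ with $\alpha\in\{0,1\}^n$. The label $[a]$ gives the letter in a cell, and $[a]^-$ and $[a]^+$ give the letters of its left and right neighbours.

*Initial tape.* We use rules $\mathsf{Root}(z)\wedge\langle00\alpha\rangle(z,y)\to[a](y)$. The input cells are listed explicitly. The blank addresses form a final segment of $\{0,1\}^n$, so at most $n+1$ patterns $\alpha$ cover them exactly.

*Neighbours.* For $0\le j<n$, let $\theta_j$ be $\langle01^j\rangle(s,y)\wedge\langle10^j\rangle(s,y')$. If one of $y,y'$ is a cell, then $\theta_j$ holds for some $s$ and $j$ exactly when they are consecutive cells of one tape. Add

$$\theta_j\wedge[a](y)\to[a]^-(y'),\qquad \theta_j\wedge[a](y')\to[a]^+(y).$$

Two further rules put $[\#]^-$ on $r00^n$ and $[\#]^+$ on $r01^n$ for every configuration node $r$.

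*Transitions.* For all $d,a,b,a'$, add a rule with head $[f_d(a,b,a')](y'_n)$. Its body contains

$$\mathsf{Conf}(r)\wedge\langle0\rangle(r,y_0)\wedge\langle1d0\rangle(r,y'_0)\wedge[a]^-(y_n)\wedge[b](y_n)\wedge[a']^+(y_n)$$

and, for $1\le i\le n$,

$$\mathsf{Bit}(y_{i-1},y_i,u_i)\wedge\mathsf{Bit}(y'_{i-1},y'_i,u'_i)\wedge\langle *^{i+1}\rangle(s_i,u_i)\wedge\langle *^{i+3}\rangle(s_i,u'_i).$$

The $\mathsf{Bit}$ atoms make $y_n$ a cell of $r$ and $y'_n$ a cell of its $d$-successor. Let $\alpha$ and $\alpha'$ be their addresses. Then $u_i$ lies $i+\alpha_i$ levels below $r$, and $u'_i$ lies $i+2+\alpha'_i$ levels below $r$.

The ancestor of $u_i$ at distance $i+1$ is therefore $r$ if $\alpha_i=1$, and the parent of $r$ if $\alpha_i=0$. This parent exists because $r$ is not the root. The same holds for the ancestor of $u_i'$ at distance $i+3$, with $\alpha'_i$ in place of $\alpha_i$. So $s_i$ exists exactly when $\alpha_i=\alpha'_i$. The rule thus relates precisely the cells with equal addresses. By induction, every configuration node has the correct tape.

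*Acceptance.* Derive $\mathsf{Acc}(r)$ from $\mathsf{Conf}(r)\wedge\langle0*^n\rangle(r,y)\wedge[a](y)$ if $a$ carries an accepting state. For an existential or universal state, require in addition $\mathsf{Acc}$ at one or both of $r10$ and $r11$, respectively. Finally, add $\langle0\rangle(z,r)\wedge\mathsf{Acc}(r)\to\mathsf{Goal}(z)$.

The program has polynomial size and connected bodies, and it accepts exactly when the machine does. ∎

### B.2 Proof of Proposition 3

We reduce from positive one-in-three satisfiability, which is NP-hard [Schaefer, 1978]. Consider the following four facts of a relation $R$ of arity nine. Each dot is an element that occurs nowhere else.

| | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $F_0$ | · | · | · | $a_0$ | $c$ | $a_0$ | $c$ | $a_0$ | $c$ |
| $F_1$ | $a_1$ | $c$ | $c$ | $c$ | $a_1$ | · | · | · | · |
| $F_2$ | $c$ | $a_2$ | $c$ | · | · | $c$ | $a_2$ | · | · |
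| $F_3$ | $c$ | $c$ | $a_3$ | · | · | · | · | $c$ | $a_3$ |

Turn each $F_j$ into an atomic mapping by reading its elements as variables, with $c$ as the head variable. Only $F_0$ has equal entries in columns 4 and 6. For $j\ge1$, only $F_j$ has equal entries in columns $j$ and $2j+3$. So each mapping matches only its own fact, and the four facts form a model. They share only $c$, so this model is universal.

For each clause $(v_1,v_2,v_3)$, the policy has fresh variables $u_1,u_2,u_3$ and four atoms. The first has $u_1,u_2,u_3$ in columns 1 to 3. For $j=1,2,3$, another has $v_j,u_j$ in columns $2j+2$ and $2j+3$. All remaining entries are distinct fresh variables.

Since $u_j$ occurs in columns $j$ and $2j+3$, its value is $a_j$ or $c$. The first atom therefore maps to some $F_i$ with $i\ge1$, giving $u_i=a_i$ and $u_j=c$ for $j\ne i$. The other atoms then force $v_i=c$ and $v_j=a_0$ for $j\neq i$. Each of the three choices of $i$ gives a match of these four atoms. Reading $c$ as true and $a_0$ as false, the policy holds exactly when the formula has a one-in-three assignment.

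For $\mathsf{LTGD}_1$, use the projection $A(x)\to V(x)$ and four constraints with body $A(x)$. Their heads are the $F_j$, with $x$ in place of $c$ and the other entries existentially quantified. The same four facts, together with $A(c)$, form a universal model.

For $\mathsf{IncDep}_2$, use the mapping $T(x_1,x_2,x_3)\to V()$ and the constraints $T(x_1,x_2,x_3)\to E(x_i,x_j)$ for all $i\ne j$. In the universal model, $E$ is a triangle. A graph, read as a policy over $E$, thus admits a disclosure exactly when it is 3-colourable. ∎
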